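# UNIPOTENT CHARACTERS, MOLIEN SUMS AND THE CHANGE OF $q$ TO $-q$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Deligne and Lusztig showed that the values of unipotent characters of a Chevalley group at semisimple elements are given by certain polynomials, and that these are permuted up to sign by $q\mapsto -q$ when $-1$ lies in the Weyl group. We give a short proof, which writes each value as a quotient of two Molien sums.

## Introduction

**0.1.** Let $\mathbf k$ be an algebraic closure of a finite field $F_q$. Let $G$ be a connected reductive group over $\mathbf k$, split over $F_q$, with Frobenius map $F$. Fix a maximal torus $T$ on which $F(t)=t^q$. The Weyl group $W$ acts on the $\mathbf Q$-span $V$ of the roots. All determinants below are taken on $V$.

**0.2.** In [L84] the unipotent characters of $G^F$ are labelled as $\xi_m$, where $c$ runs over the families of irreducible representations of $W$ and $m$ runs over a finite set $M(\Gamma_c)$. We fix the square roots of $q$ and $-1$ needed for this labelling.

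Let $Y$ be a conjugacy class of connected reductive subgroups of $G$ of maximal rank. The $G^F$-orbits of $F$-stable members of $Y$ are indexed by a set $\mathcal Z_Y$ which does not depend on $q$ (see 1.2). For $z\in\mathcal Z_Y$, Deligne and Lusztig [DL25b] define a polynomial $P_{m,z}(u)\in\mathbf Q[u]$, also independent of $q$ (see 1.4). They prove:

(a) *If $\sigma\in G^F$ is semisimple and its connected centralizer lies in $Y$ and has index $z$, then $\xi_m(\sigma)=P_{m,z}(q)$.*

**0.3.** The second half of their result requires the following hypothesis.

(a) $W$ is irreducible and its longest element $w_0$ equals $-1$ on $V$.

Under it there are involutions $m\mapsto m^!$ of $M(\Gamma_c)$ and $z\mapsto z^!$ of $\mathcal Z_Y$ (see 1.6). With $A_c$ the degree in $q$ of $\xi_m(1)$, Theorem 1.12 of [DL25b] states that

(b) $\quad P_{m^!,z^!}(u)=(-1)^{A_c}P_{m,z}(-u).$

We prove (b) in §1 and 0.2(a) in §2, both in full generality.

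**0.4.** The index $z$ is represented by a coset $C$ of a reflection subgroup of $W$. For a class function $f$ on $W$ we form the Molien sum

$$\mu_C(f,u)=|C|^{-1}\sum_{y\in C}\frac{f(y)}{\det(1-uy)}.$$

Let $f_m(y)$ be the multiplicity of $\xi_m$ in the Deligne–Lusztig character $R_y$. We shall see that

(a) $\displaystyle\quad P_{m,z}(u)=\frac{\mu_C(f_m,u)}{\mu_C(1,u)},\qquad \xi_m(\sigma)=\frac{\mu_C(f_m,q)}{\mu_C(1,q)}.$

The proof of 0.2(a) in [DL25b] starts from the formula [DL76, 7.9] for values at semisimple elements. It classifies the rational maximal tori of the centralizer, counts those in each class, evaluates these counts through the cohomology of the flag variety, and reassembles them into a trace. None of these steps is needed here, nor is [DL76, 7.9]. It is enough to see that $\xi_m(\sigma)$ is proportional to $\mu_C(f_m,q)$, because the trivial character then determines the constant.

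The ingredients are classical. Molien sums over cosets and the substitution $(y,u)\mapsto(-y,-u)$ belong to the treatment of Ennola duality in [BMM93]. The identity 2.2(a) is a case of the character formula for Lusztig restriction, and 2.3 is a variant of the proof that the characteristic function of a semisimple class is uniform; see [DL76, §7] and [DM91, Ch. 12]. The use of $w_0$ in 1.7 is that of [DL25b], where the argument is already short. The simplification lies in the route through (a).

Like [DL25b], we take as given the labelling from [L84] and the involution $m\mapsto m^!$ from [DL25a], both of which enter the statement. The properties we use are recorded in 1.3 and 1.6.

**0.5.** We write $NH$ for the normalizer in $G$ of a subgroup $H$, $Z_H$ for its centre, and $Z^0(\sigma)$ for the connected centralizer of $\sigma$. Characters are viewed as complex valued, and $(\xi:R)$ is the multiplicity of $\xi$ in $R$. We set $L(x)=x^{-1}F(x)$. By Lang's theorem, $L$ maps each $F$-stable closed connected subgroup of $G$ onto itself.

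## 1. The polynomials $P_{m,z}(u)$ as quotients

**1.1.** Choose $H\in Y$ containing $T$, and consider the subgroups

$$W_H=(NT\cap H)/T\ \subset\ \tilde W_H=(NT\cap NH)/T$$

of $W$. Since the maximal tori of $H$ are conjugate, $NH/H=\tilde W_H/W_H$. Let $\mathcal Z_Y$ be the set of conjugacy classes of this finite group. Thus each $z\in\mathcal Z_Y$ is represented by a coset $C=W_Hw$ in $\tilde W_H$.

Any other choice of $H$ has the form $nHn^{-1}$ with $n\in NT$. Conjugation by $n$ identifies the two versions of $\mathcal Z_Y$, independently of $n$. So $z$ determines the pair $(H,C)$ up to conjugation by $W$.

The group $H$ is generated by $T$ and its root subgroups. Hence $F(H)=H$, and $\tilde W_H$ is the stabilizer in $W$ of the set of roots of $H$. As $F$ acts trivially on $W$, it acts trivially on $NH/H$.

**Proposition 1.2.** *The subgroup $xHx^{-1}$ is $F$-stable if and only if $L(x)\in NH$. Sending it to the conjugacy class of $L(x)H$ gives a bijection from the set of $G^F$-orbits of $F$-stable members of $Y$ to $\mathcal Z_Y$.*

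The first assertion is clear. Suppose that $L(x)\in NH$ and put $H'=xHx^{-1}$. For $h\in H'$ we have

(a) $\quad L(hx)=x^{-1}L(h)x\,L(x).$

Lang's theorem for $H'$ therefore gives

(b) $\quad L(xH)=L(H'x)=HL(x).$

For $n\in NH$ we have $L(xn)\in n^{-1}L(x)nH$. Applying (b) to each $xn$, we see that $L$ maps $xNH$ onto the full inverse image in $NH$ of the conjugacy class of $L(x)H$. The proposition follows, since $L:G\to G$ is surjective and its fibres are the cosets $G^Fx$.

The bijection does not depend on $H$, because $L(xn^{-1})\in nL(x)n^{-1}T$ for $n\in NT$.

**1.3.** For $y\in W$ choose $x\in G$ such that $L(x)$ represents $y$. Let $R_y$ be the Deligne–Lusztig character of $G^F$ attached to the torus $xTx^{-1}$ and its trivial character. It depends only on the conjugacy class of $y$.

For a family $c$, [L84, §4] provides a pairing $\langle\,,\rangle$ on $M(\Gamma_c)$, a sign function $\Delta$ on $M(\Gamma_c)$, and an embedding $E\mapsto m_E$ of $c$ in $M(\Gamma_c)$. Let $m\in M(\Gamma_c)$ and let $E$ be an irreducible representation of $W$. By [L84, 4.23], the multiplicity of $\xi_m$ in $|W|^{-1}\sum_y\mathrm{tr}(y,E)R_y$ is $\Delta(m)\langle m,m_E\rangle$ if $E\in c$, and is $0$ otherwise. Equivalently,

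(a) $\displaystyle\quad f_m(y):=(\xi_m:R_y)=\sum_{E\in c}\Delta(m)\langle m,m_E\rangle\,\mathrm{tr}(y,E).$

**1.4.** Let $V_H=\mathrm{Hom}(T/Z_H,\mathbf k^*)\otimes\mathbf Q$, the span of the roots of $H$. Let $\bar S=\bigoplus_j\bar S^j$ be the quotient of the symmetric algebra $S(V_H)$ by the ideal $I$ generated by the homogeneous $W_H$-invariants of positive degree. It is a finite dimensional graded $\tilde W_H$-module. For $z$ represented by $C$, the definition in [DL25b, 1.10] reads

(a) $\displaystyle\quad P_{m,z}(u)=\sum_{E\in c}\Delta(m)\langle m,m_E\rangle\sum_j\mathrm{tr}\big(C,(\bar S^j\otimes E)^{W_H}\big)u^j.$

**Lemma 1.5.** *We have $P_{m,z}(u)=\mu_C(f_m,u)/\mu_C(1,u)$.*

The denominator is nonzero, since $\mu_C(1,0)=1$. By Chevalley's theorem [Ch55], $S(V_H)$ is free over $S(V_H)^{W_H}$, and a homogeneous basis of any graded complement to $I$ is a basis. Choose a $\tilde W_H$-stable complement. Since $V=V_H\oplus V^{W_H}$, we obtain an isomorphism $S(V)\cong S(V)^{W_H}\otimes\bar S$ of graded $\tilde W_H$-modules. Hence

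$$(S(V)\otimes E)^{W_H}\cong S(V)^{W_H}\otimes(\bar S\otimes E)^{W_H}.$$

The trace of $C$ on the $W_H$-invariants of a module is the average of the traces of the elements $y\in C$ on that module. The graded trace of $y$ on $S(V)$ is $1/\det(1-uy)$. Taking graded traces of $C$ therefore gives

$$\mu_C(\mathrm{tr}(\cdot,E),u)=\mu_C(1,u)\sum_j\mathrm{tr}\big(C,(\bar S^j\otimes E)^{W_H}\big)u^j.$$

Multiplying by $\Delta(m)\langle m,m_E\rangle$ and summing over $E\in c$ proves the lemma. In particular $P_{m,z}$ is independent of the choice of $(H,C)$, since Molien sums are unchanged by conjugation in $W$.

**1.6.** For the rest of §1 assume 0.3(a). The roots of $H$ are stable under $-1$, so the central involution $w_0$ lies in $\tilde W_H$. If $C$ represents $z$, then $z^!$ is defined as the class represented by $w_0C$.

Let $b_E$ be the least $j$ such that $E$ occurs in $S^j(V)$, and let $a_c$ be the least value of $b_E$ on $c$. The involution $m\mapsto m^!$ is constructed in [DL25a] so that, for $E\in c$,

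$$\langle m^!,m_E\rangle=(-1)^{b_E-a_c}\langle m,m_E\rangle,\qquad \Delta(m^!)=(-1)^{a_c+A_c}\Delta(m);$$

see [DL25a, 1.4, 2.2(a)]. Since $w_0$ acts on $E$ by $(-1)^{b_E}$, formula 1.3(a) gives

(a) $\quad f_{m^!}(w_0y)=(-1)^{A_c}f_m(y).$

**Theorem 1.7.** *For all $m\in M(\Gamma_c)$ and $z\in\mathcal Z_Y$,*

$$P_{m^!,z^!}(u)=(-1)^{A_c}P_{m,z}(-u).$$

As $\det(1-uw_0y)=\det(1+uy)$, it follows from 1.6(a) that

$$\mu_{w_0C}(f_{m^!},u)=(-1)^{A_c}\mu_C(f_m,-u),\qquad \mu_{w_0C}(1,u)=\mu_C(1,-u).$$

Divide the first equality by the second and apply 1.5.

## 2. Proof of 0.2(a)

**2.1.** Hypothesis 0.3(a) is not used in this section. For an $F$-stable maximal torus $T'$ and a character $\theta$ of $T'^F$, let $R_{T'}^\theta$ be the Deligne–Lusztig character of $G^F$. For an $F$-stable connected reductive subgroup $K\supset T'$, let $Q^K_{T'}$ be the Green function. This is the restriction to unipotent elements of the Deligne–Lusztig character of $K^F$ attached to $(T',1)$, and it is integer valued. We use four standard facts.

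(a) (The character formula, [DL76, 4.2].) If $tv\in G^F$ has semisimple part $t$ and unipotent part $v$, then

$$R_{T'}^\theta(tv)=|Z^0(t)^F|^{-1}\sum_{g\in G^F;\ g^{-1}tg\in T'}\theta(g^{-1}tg)\,Q^{Z^0(t)}_{gT'g^{-1}}(v).$$

(b) ([DL76, 6.3], [C85, §7.4].) A unipotent character has multiplicity $0$ in $R_{T'}^\theta$ for $\theta\ne1$. The trivial character has multiplicity $1$ in $R_{T'}^1$.

(c) ([DL76, 7.14], [C85, §7.6, §6.5].) Let $T'$ lie in an $F$-stable Borel subgroup of $K$. For each $\omega$ in the Weyl group of $(K,T')$, choose $h_\omega\in K$ such that $L(h_\omega)$ represents $\omega$. The average of the Deligne–Lusztig characters of $K^F$ attached to the $(h_\omega T'h_\omega^{-1},1)$, taken with signs $\mathrm{sgn}(\omega)$, is the Steinberg character. Consequently

$$\sum_\omega\mathrm{sgn}(\omega)\,Q^K_{h_\omega T'h_\omega^{-1}}$$

is nonzero at $1$ and vanishes at all other unipotent elements.

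(d) ([C85, §3.3].) If $L(x)$ represents $y\in W$, then $|(xTx^{-1})^F|=(q-1)^{\dim Z_G}\det(q-y)$.

**2.2.** Let $\sigma\in G^F$ be semisimple, let $H'=Z^0(\sigma)$, and let $\xi$ be a unipotent character of $G^F$. Let $T'$ be an $F$-stable maximal torus of $H'$. It contains $\sigma$, since $\sigma$ is central in $H'$. We claim that

(a) $\displaystyle\quad \frac{(\xi:R^1_{T'})}{|T'^F|}=\frac1{|H'^F|}\sum_{v\in H'^F\text{ unipotent}}\xi(\sigma v)\,Q_{T'}^{H'}(v).$

By 2.1(b), $(\xi:R_{T'}^1)=\sum_\theta\theta(\sigma)(\xi:R_{T'}^\theta)$. By 2.1(a), this equals

$$\frac1{|G^F|}\sum_{g\in G^F}\ \sum_{t,v}\frac{\xi(tv)\,Q^{Z^0(t)}_{gT'g^{-1}}(v)}{|Z^0(t)^F|}\sum_\theta\theta(\sigma)\theta(g^{-1}tg)^{-1},$$

where $t\in gT'^Fg^{-1}$ and $v\in Z^0(t)^F$ is unipotent. The sum over $\theta$ is $|T'^F|$ if $t=g\sigma g^{-1}$, and is $0$ otherwise. Conjugation by $g$ shows that every $g$ contributes the same amount as $g=1$. This gives (a).

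**2.3.** Now suppose that $H'\in Y$ has index $z$, and let $H$ be as in 1.1. Choose $x\in G$ such that $H'=xHx^{-1}$ and $xTx^{-1}$ is an $F$-stable maximal torus in an $F$-stable Borel subgroup of $H'$. Then $L(x)\in NT\cap NH$. If $w$ is its image in $W$, the coset $C=W_Hw$ represents $z$.

For $y\in C$, use 1.2(b) to choose $h_y\in H'$ such that $L(h_yx)$ represents $y$. Put

$$T_y=(h_yx)T(h_yx)^{-1}\subset H',$$

so that $R_{T_y}^1=R_y$. By 1.2(a), $x^{-1}L(h_y)x$ represents $yw^{-1}$, which runs once through $W_H$. Thus the $T_y$ form a family of tori as in 2.1(c), for $K=H'$ and $T'=xTx^{-1}$, with signs $\det(yw^{-1})$. It follows that $\sum_{y\in C}\det(y)Q^{H'}_{T_y}$ is nonzero at $1$ and vanishes at the other unipotent elements.

Multiply 2.2(a) for $T'=T_y$ by $\det(y)$ and sum over $y\in C$. On the right only $v=1$ survives, leaving $\xi(\sigma)$ times a nonzero number independent of $\xi$. On the left, 2.1(d) and the equalities $\det(y)=\pm1$, $\det(q-y)=\det(q-y^{-1})$ give

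$$\frac{\det(y)}{|T_y^F|}=\frac{(-1)^{\dim V}}{(q-1)^{\dim Z_G}}\cdot\frac1{\det(1-qy)}.$$

Hence there is a number $\kappa\ne0$ such that, for every unipotent character $\xi$,

$$|C|^{-1}\sum_{y\in C}\frac{(\xi:R_y)}{\det(1-qy)}=\kappa\,\xi(\sigma).$$

Taking $\xi=1$ and using 2.1(b), we find $\kappa=\mu_C(1,q)$. Taking $\xi=\xi_m$ and using 1.5, we conclude that

$$\xi_m(\sigma)=\frac{\mu_C(f_m,q)}{\mu_C(1,q)}=P_{m,z}(q).$$

The proof of 0.2(a) is complete.
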